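\documentclass[envcountsect,envcountsame]{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\eps}{\varepsilon}

\title{Strong Secrecy for Multiple Access Channels\\
from a Single Equivocation Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the two achievability theorems of Wiese and Boche for
the wiretap multiple-access channel under strong secrecy. In the first, the
encoders share a message and a limited amount of randomness. In the second, they
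hold a rate-limited conference. One upper bound on the equivocation of a random
codebook gives reliability when applied to the legitimate receiver and strong
secrecy when applied to the eavesdropper. The four families of rate sets in the
first theorem lie in a single family of polytopes, which we show to be
achievable, degenerate cases included. The second theorem follows by splitting
rates. No coding theorem, resolvability theorem or typicality estimate is used.
As a by-product, we find that a common message can be kept secret without common
randomness.
\end{abstract}

\section*{Contents}

\noindent\textbf{\ref{sect:intro} Introduction\hfill\pageref{sect:intro}}\\
\textbf{\ref{sect:model} The Wiretap Multiple-Access Channel\hfill\pageref{sect:model}}\\
\textbf{\ref{sect:thms} Coding Theorems\hfill\pageref{sect:thms}}\\
\textbf{\ref{sect:proofcomm} Proof of Theorem \ref{thm:comm}\hfill\pageref{sect:proofcomm}}\\
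\textbf{\ref{sect:proofconf} Proof of Theorem \ref{thm:conf}\hfill\pageref{sect:proofconf}}\\
\textbf{\ref{sect:disc} Discussion\hfill\pageref{sect:disc}}

\section{Introduction}\label{sect:intro}

A code for the wiretap Multiple-Access Channel (MAC) has two tasks. The first is
to carry the messages of two senders to a receiver, Bob. The rates at which this
is possible were determined by Ahlswede \cite{Ah} and Liao \cite{Li}, by Slepian
and Wolf \cite{SW} for senders with a common message, and by Willems \cite{Wi}
for senders who may confer. The second task goes back to Wyner \cite{Wy}: an
eavesdropper, Eve, must not learn the messages. Secrecy is called strong if the
unnormalized mutual information between the messages and her output tends to
zero.

Wiese and Boche \cite{WB} found a strongly secret rate region for senders who
have a common message and common randomness of limited entropy, and deduced from
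it a region for conferencing senders. Their proof extends a method of Devetak
\cite{De}. It distinguishes four cases according to the amount of common
randomness, uses up to four nested Chernoff estimates per case, and shares time
between two random codebooks before derandomizing.

The shorter route known for problems of this kind is channel resolvability
\cite{Ha06}. It was applied to the wiretap MAC without cooperation by Yassaee
and Aref \cite{YA}, and later in \cite{FBS,HC,XWC}. Closest to our setting is the
work of Helal, Bloch and Nosratinia on cooperating senders \cite{HBN1,HBN2,He}.
Our conditions \eqref{eq:eve} on the randomization rates are the resolvability
conditions for the MAC with common message, which they study. General message
sets are treated in \cite{ZW} for covert communication, and further bounds for
conferencing with an eavesdropper are given in \cite{XDD}. A proof along this
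route consists of an approximation theorem for Eve's output, a separate error
analysis for Bob, and an elimination of the randomization rates. Since the first
two parts need strict inequalities in opposite directions, it also needs an
extra argument for the degenerate rate sets admitted in \cite{WB}.

In this paper one inequality, Lemma \ref{lem:equiv}, does the work of both the
approximation theorem and the error analysis. It bounds the entropy of the index
of a random codeword given a channel output. For Bob it shows that this entropy
tends to zero. For Eve it is precise enough to make Wyner's original chain rule
computation give strong secrecy. The case distinction disappears because we prove
more than is asked: every rate set of \cite{WB} lies in a polytope of one fixed
form, for which the randomization rates can be read off from two intervals.

The tools are known. Bounds on Eve's equivocation about the randomization, with
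an error term linear in the blocklength, are the usual way to weak secrecy
\cite{Wy,CEG,CKV}. Moving the average over the unsent codewords inside a
logarithm is the step used for resolvability by Hayashi \cite{Ha06} and by Hou
and Kramer \cite{HK}, and for superposition codes in \cite{HBN1}. Yassaee, Aref
and Gohari \cite{YAG} analyze decoding by a similar use of Jensen's inequality.
The fractional moments in Lemma \ref{lem:moment} are used as in \cite{Ha11}. In
the degenerate cases we let a sender emit noise, which is the cooperative jamming
of Tekin and Yener \cite{TY}; senders of rate zero also receive separate
treatment in \cite{XWC}. The reduction of conferencing to a common message is due
to Willems \cite{Wi}, and its randomized form to \cite{WB}. Our contribution is
to arrange these ideas into a short and complete proof.

\subsubsection{Organization of the paper:}
Section \ref{sect:model} describes the two coding problems. Section
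\ref{sect:thms} recalls the regions of \cite{WB} and states the theorems, which
are proved in Sections \ref{sect:proofcomm} and \ref{sect:proofconf}. Section
\ref{sect:disc} compares the results and methods with those of \cite{WB}.

\subsubsection{Notation:}
We write $[N]=\{1,\ldots,N\}$ and $[x]_+=\max\{x,0\}$. Mutual information is
denoted by $I(\cdot\wedge\cdot)$, and $\log$ has base 2. For $\nu\in\{1,2\}$ let
$\bar\nu=3-\nu$. The letter $B$ ranges over the four subsets of $\{1,2\}$, which
appear in subscripts as $\varnothing,1,2,12$, and $B^c$ is the complement of $B$.
For random variables we put $V_B=(V_\nu)_{\nu\in B}$, and for rates
$R_B=\sum_{\nu\in B}R_\nu$ and $S_B=\sum_{\nu\in B}S_\nu$. For $x,y\geq0$,
\[
  x\prec y\quad\text{means that}\quad x<y\ \text{ or }\ x=0.
\]
Equivalently, $x\leq\theta y$ for some $\theta\in(0,1)$.

\section{The Wiretap Multiple-Access Channel}\label{sect:model}

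The channel is memoryless with transition probabilities $W(t,z\vert x,y)$. The
inputs $x\in\X$ and $y\in\Y$ are chosen by Alice$_1$ and Alice$_2$. Bob observes
$t\in\T$ and Eve observes $z\in\Z$. All alphabets are finite.

\subsection{With Common Message}

The message $M=(M_0,M_1,M_2)$ is uniform on $[K_0]\times[K_1]\times[K_2]$. In a
code of blocklength $n$, the common randomness $J$ is drawn from a distribution
$G_0(\cdot\vert M_0)$ on a finite set $\J$. The inputs $X^n$ and $Y^n$ are then
drawn independently from distributions $G_1(\cdot\vert M_0,M_1,J)$ and
$G_2(\cdot\vert M_0,M_2,J)$. They produce the outputs $T^n$ and $Z^n$, and Bob
applies a decoder $\varphi$. We call $\PP[\varphi(T^n)\neq M]$ the \emph{error}
and $I(Z^n\wedge M)$ the \emph{leakage} of the code.

\begin{definition}\label{def:ach}
A nonnegative triple $R=(R_0,R_1,R_2)$ is achievable under the common randomness
bound $H_C\geq0$ if the following holds for all $\eta,\eps>0$ and all large $n$.
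Some code of blocklength $n$ has error and leakage at most $\eps$, and satisfies
$H(J\vert M_0)\leq nH_C$ and $\log K_\nu\geq n(R_\nu-\eta)$ for $\nu=0,1,2$.
\end{definition}

\subsection{With Conferencing Encoders}

Here $M=(M_1,M_2)$, and initially the senders share nothing. The model of
\cite{WB} permits a conference of several rounds, but one round will be enough.
Alice$_\nu$ draws $J_\nu$ from a distribution depending on $M_\nu$, on a set of
at most $2^{nC_\nu}$ elements, and reveals it to her partner. She then draws her
input from a distribution $G_\nu(\cdot\vert M_\nu,J_1,J_2)$. (Thus a sender
remembers what she has said. This argument of $G_\nu$ is not displayed in
\cite[Section 2.2]{WB}, but the codes of \cite[Section 5.2]{WB} use it.)
Achievability of $(R_1,R_2)$ at the conferencing capacities $C_1,C_2$ is defined
by the conditions on error, leakage and rates in Definition \ref{def:ach}.

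\section{Coding Theorems}\label{sect:thms}

\subsection{For the Wiretap MAC with Common Message}

Let $\Pi$ be the set of distributions
\[
  p=P_U\otimes P_{V_1\vert U}\otimes P_{V_2\vert U}\otimes
    P_{X\vert V_1}\otimes P_{Y\vert V_2}\otimes W
\]
of finitely valued random vectors $(U,V_1,V_2,X,Y,T,Z)$. For $p\in\Pi$ we
abbreviate the information quantities of Bob and Eve by
\[
  b=I(T\wedge V_1V_2),\qquad b_B=I(T\wedge V_B\vert V_{B^c}U),\qquad
  e_B=I(Z\wedge V_BU).
\]
The outputs depend on $U$ only through $(V_1,V_2)$, so $b=I(T\wedge UV_1V_2)$ and
$e_{12}=I(Z\wedge V_1V_2)$. Let $\R(p,H_C)$ be the set of nonnegative triples with
\begin{align}
  R_B+[e_B-H_C]_+&\leq b_B\qquad\text{for all }B,\label{eq:reg1}\\
  R_0+R_1+R_2+e_{12}&\leq b.\label{eq:reg2}
\end{align}
For $B=\varnothing$, inequality \eqref{eq:reg1} says that $I(Z\wedge U)\leq H_C$.

The main theorem of \cite[Section 3.1]{WB} asserts the achievability of the
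closed convex hull of the following rate sets. Case 0 applies if $H_C=0$, and
Cases 1--3 if $H_C>0$. Each set consists of the nonnegative triples satisfying
\eqref{eq:reg2} and the bounds listed. We leave out some further conditions
imposed on $p$ in \cite{WB}, and one weighted sum bound in Case 2. This can only
enlarge the region. Put
$d_\nu=I(Z\wedge V_\nu\vert V_{\bar\nu}U)=e_{12}-e_{\bar\nu}$.

\textbf{Cases 0 and 1:} In Case 0, $U$ is independent of $(V_1,V_2)$ and $R_0=0$.
In Case 1, $e_\varnothing<H_C$. In both, the bounds are
\begin{align*}
  R_\nu&\leq b_\nu-(e_\nu-e_\varnothing)-[d_{\bar\nu}-b_{\bar\nu}]_+
     \qquad(\nu=1,2),\\
  R_1+R_2&\leq b_{12}-(e_{12}-e_\varnothing).
\end{align*}

\textbf{Case 2:} Here $\min\{e_1,e_2\}<H_C\leq e_{12}$. If $e_1=e_2$, the bounds
are $R_\nu\leq b_\nu$ and $R_1+R_2\leq b_{12}-d_1$. If $e_1>e_2$, they are
\begin{gather*}
  R_1\leq b_1-\alpha_0d_1,\qquad R_2\leq b_2-(1-\alpha_1)d_2,\\
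  R_1+R_2\leq b_{12}-\alpha_0d_1-(1-\alpha_0)d_2,
\end{gather*}
where $p$ must be such that
\[
  \alpha_0:=\max\Bigl\{\frac{e_1-H_C}{d_1-d_2},\,1-\frac{b_2}{d_2},\,0\Bigr\}
  \leq
  \alpha_1:=\min\Bigl\{\frac{b_1}{d_1},\,\frac{b_{12}-d_2}{d_1-d_2},\,1\Bigr\}.
\]
If $e_1<e_2$, the senders are interchanged.

\textbf{Case 3:} Here $e_{12}<H_C$, and the bounds are $R_B\leq b_B$ for all $B$.

\begin{theorem}\label{thm:comm}
For every $H_C\geq0$, the closed convex hull of $\bigcup_{p\in\Pi}\R(p,H_C)$ is
achievable under the common randomness bound $H_C$. It contains all the rate sets
of Cases 0--3, and hence the region of Wiese and Boche.
\end{theorem}

\begin{remark}
The term $[e_B-H_C]_+$ is the rate of private randomness which the senders in $B$
have to add to the common randomness. Bob decodes it along with their messages.
\end{remark}

\subsection{For the Wiretap MAC with Conferencing Encoders}

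For $p\in\Pi$ with $e_\varnothing\leq C_1+C_2$, let $\R(p,C_1,C_2)$ be the set of
nonnegative pairs with
\begin{align}
  R_\nu&\leq b_\nu+C_\nu-[e_\nu-C_{\bar\nu}]_+\qquad(\nu=1,2),\label{eq:conf1}\\
  R_1+R_2&\leq\min\{b_{12}+C_1+C_2,\,b\}-e_{12}.\label{eq:conf2}
\end{align}
For all other $p$ let it be empty.

The region of \cite[Section 3.2]{WB}, defined for $C_1,C_2>0$, is the closed
convex hull of sets indexed by the distributions of Cases 1--3 with
$H_C=C_1+C_2$. These sets are given by \eqref{eq:conf2} and
\begin{equation}\label{eq:WBconf}
  R_\nu\leq b_\nu+C_\nu-x_\nu-[y-C_{\bar\nu}]_+\qquad(\nu=1,2),
\end{equation}
with the following values of $x_1,x_2,y$.

\textbf{Case 1:} $x_\nu=e_\nu-e_\varnothing+[d_{\bar\nu}-b_{\bar\nu}]_+$ and
$y=e_\varnothing$.

\textbf{Case 2:} $x_1=\alpha d_1$, $x_2=(1-\alpha)d_2$ and
$y=\alpha e_2+(1-\alpha)e_1$, where $\alpha$ runs through a subinterval of $[0,1]$.

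\textbf{Case 3:} $x_1=x_2=0$ and $y=e_{12}$.

\begin{theorem}\label{thm:conf}
For all $C_1,C_2\geq0$, the closed convex hull of
$\bigcup_{p\in\Pi}\R(p,C_1,C_2)$ is achievable at the conferencing capacities
$C_1,C_2$. It contains all the rate sets of Cases 1--3, and hence the region of
Wiese and Boche.
\end{theorem}

\section{Proof of Theorem \ref{thm:comm}}\label{sect:proofcomm}

\subsection{Reduction to a Single Rate Set}\label{subsect:reduction}

Throughout this section we write $f_B=[e_B-H_C]_+$.

\subsubsection{The four cases:}
We check that the bounds of each case imply \eqref{eq:reg1}. In every case
$e_\varnothing\leq H_C$, which settles $B=\varnothing$. It also gives
$f_B\leq e_B-e_\varnothing$, which settles Cases 0 and 1. In Case 3 all $f_B$
vanish. In Case 2 we may assume $e_1\geq e_2$, so that $f_2=0$ and
$f_{12}=e_{12}-H_C\leq d_2+f_1$. If $e_1=e_2$, then $f_1=0$ and
$f_{12}\leq d_2=d_1$. If $e_1>e_2$, then $f_1\leq\alpha_0(d_1-d_2)$, and therefore
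$f_1\leq\alpha_0d_1$ and $f_{12}\leq\alpha_0d_1+(1-\alpha_0)d_2$. This proves the
second statement of the theorem.

\subsubsection{The convex hull:}
Call a code \emph{dyadic} if $M_0,M_1,M_2,J$ are independent uniform bit strings,
possibly empty. Let $\A$ be the set of pairs $(R,h)$ such that $R$ is achievable
by dyadic codes under the common randomness bound $h$. By definition, $\A$
contains the origin, is closed in $R$ for fixed $h$, and is stable under
increasing $h$.

The set $\A$ is also convex. Given two of its points and $\lambda\in(0,1)$, use
codes for them of blocklengths $\lfloor\lambda n\rfloor$ and
$\lfloor(1-\lambda)n\rfloor$ one after the other, with independent messages and
randomness, and fill any remaining position with fixed letters. The lengths of
the bit strings add up, and so do the leakages, since the two blocks are
independent. The error is at most the sum of the two errors.

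It therefore suffices to show that $R\in\R(p,H_C)$ implies $(R,H_C)\in\A$.

\subsection{Probabilistic Bounds for Both Receivers}\label{subsect:bounds}

Fix $p\in\Pi$, a blocklength $n$ and positive integers $N_0,N_1,N_2$. Draw words
$\bU(i_0)$, $i_0\in[N_0]$, independently from $P_U^{\otimes n}$. Given these,
draw words $\bV_\nu(i_0,i_\nu)$, for $\nu=1,2$ and $i_\nu\in[N_\nu]$,
independently from $P_{V_\nu\vert U}^{\otimes n}(\cdot\vert\bU(i_0))$. The random
codebook $\C$ consists of the codewords
\[
  \bA(i)=\bigl(\bU(i_0),\bV_1(i_0,i_1),\bV_2(i_0,i_2)\bigr),
  \qquad i=(i_0,i_1,i_2).
\]
Let $\Lambda=(\Lambda_0,\Lambda_1,\Lambda_2)$ be a uniform index independent of
$\C$, and write $A^n=(U^n,V_1^n,V_2^n)$ for $\bA(\Lambda)$. The inputs $X^n,Y^n$
are obtained by passing $V_1^n,V_2^n$ through the memoryless channels
$P_{X\vert V_1},P_{Y\vert V_2}$. Averaged over the codebook,
$(A^n,X^n,Y^n,T^n,Z^n)$ has the distribution $p^{\otimes n}$. We write $P(\cdot)$
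and $P(\cdot\vert\cdot)$ for probabilities of words computed from $p^{\otimes n}$.

Relative to a fixed index $j$, the indices $i$ fall into five classes. There are
\[
  m=(N_0-1)N_1N_2
\]
indices with $i_0\neq j_0$. For each $B$ there are
\[
  m_B=\prod_{\nu\in B^c}(N_\nu-1)
\]
indices with $i_0=j_0$ and $\{\nu\in\{1,2\}:i_\nu=j_\nu\}=B$. In particular,
$m_{12}=1$ and $m+\sum_Bm_B=N_0N_1N_2$.

\begin{lemma}\label{lem:equiv}
If $O$ stands for either $T$ or $Z$, then
\[
  H(\Lambda\vert O^n\C)\leq
  \EE\log\frac{mP(O^n)+\sum_Bm_BP(O^n\vert U^nV_B^n)}{P(O^n\vert A^n)}.
\]
\end{lemma}

\begin{proof}
By Bayes' rule,
\[
  H(\Lambda\vert O^n\C)=\EE\log\frac{\sum_iP(O^n\vert\bA(i))}{P(O^n\vert A^n)}.
\]
Condition on $\Lambda=j$ and on the values of $A^n$ and $O^n$. The output depends
on the codebook only through $A^n$, so the effect on $\C$ is just to condition on
the value of $\bA(j)$. If $i_0\neq j_0$, then $\bA(i)$ is independent of
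$\bA(j)$, and the $i$-th summand has conditional mean $P(O^n)$. If $i$ is in the
class $B$, then $\bA(i)$ shares the components $U^n,V_B^n$ with $\bA(j)$, and its
other components are drawn afresh given $U^n$. Since $V_1$ and $V_2$ are
independent given $U$, the summand then has conditional mean
$P(O^n\vert U^nV_B^n)$. Now apply Jensen's inequality to the logarithm.\qed
\end{proof}

The right-hand side will be evaluated with the following fact.

\begin{lemma}\label{lem:moment}
For each $k$ in a finite set, let $\xi_k$ be a positive random variable with
finitely many values, and let $\Xi_{k,n}$ be a product of $n$ independent copies
of $\xi_k$. Suppose that $0\leq a_{k,n}=O(2^{n\rho_k})$, where
$\rho_k+\EE\log\xi_k<0$. Then
\[
  \EE\log\Bigl(1+\sum_ka_{k,n}\Xi_{k,n}\Bigr)\longrightarrow0
  \qquad(n\to\infty).
\]
\end{lemma}

\begin{proof}
The functions $\psi_k(s)=\EE[(2^{\rho_k}\xi_k)^s]$ satisfy $\psi_k(0)=1$ and
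$\psi_k'(0)<0$. Choose $s\in(0,1)$ with $\psi_k(s)<1$ for all $k$. For $x_k\geq0$,
the subadditivity of $x\mapsto x^s$ gives
\[
  s\ln\Bigl(1+\sum_kx_k\Bigr)\leq\ln\Bigl(1+\sum_kx_k^s\Bigr)\leq\sum_kx_k^s.
\]
Hence the expectation in question is $O(\sum_k\psi_k(s)^n)$.\qed
\end{proof}

\subsection{Coding}

We now let the senders use common randomness of rate $S_0$ and private randomness
of rates $S_1,S_2$.

\begin{lemma}\label{lem:coding}
Let $p\in\Pi$ and let $R_\nu,S_\nu\geq0$ for $\nu=0,1,2$. Suppose that for all $B$
\begin{gather}
  R_B+S_B\prec b_B,\qquad R_0+S_0+R_{12}+S_{12}\prec b,\label{eq:bob}\\
  e_B\prec S_0+S_B.\label{eq:eve}
\end{gather}
Then $(R,S_0)\in\A$.
\end{lemma}

\begin{proof}
Let $M_\nu$ and $Q_\nu$ be independent uniform strings of $\lfloor nR_\nu\rfloor$
and $\lfloor nS_\nu\rfloor$ bits. Use the codebook above with
$\Lambda_\nu=(M_\nu,Q_\nu)$. The common randomness is $J=Q_0$, and Alice$_\nu$
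draws $Q_\nu$ herself. She then knows $\bV_\nu(\Lambda_0,\Lambda_\nu)$ and can
generate her input.

\emph{Bob.} Lemma \ref{lem:equiv} gives
\[
  H(\Lambda\vert T^n\C)\leq\EE\log\biggl(1+m\frac{P(T^n)}{P(T^n\vert A^n)}
  +\sum_{B\neq\varnothing}m_{B^c}
   \frac{P(T^n\vert U^nV_{B^c}^n)}{P(T^n\vert A^n)}\biggr).
\]
Each ratio is a product of $n$ i.i.d.\ factors, whose logarithms have mean $-b$
and $-b_B$, respectively. For $B\neq\varnothing$, the coefficient $m_{B^c}$ is at
most $2^{n(R_B+S_B)}$, and it vanishes if $R_B+S_B=0$. The same holds for $m$ with
the sum of all six rates. By \eqref{eq:bob} and Lemma \ref{lem:moment},
$H(\Lambda\vert T^n\C)\to0$.

\emph{Eve.} Let $L$ be the number of values of $Q=(Q_0,Q_1,Q_2)$. We have
$I(Z^n\wedge MQ\vert\C)\leq H(Z^n)-H(Z^n\vert A^n)=ne_{12}$, so
\begin{align*}
  I(Z^n\wedge M\vert\C)&=I(Z^n\wedge MQ\vert\C)-I(Z^n\wedge Q\vert M\C)\\
  &\leq ne_{12}-\log L+H(Q\vert Z^nM\C).
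\end{align*}
For a fixed message, the codewords indexed by $Q$ form a random codebook of the
same kind, with sizes $2^{\lfloor nS_\nu\rfloor}$. Dropping the other codewords
from the conditioning can only increase the last entropy, so Lemma
\ref{lem:equiv} bounds it. Let $m',m_B'$ be the class sizes of this smaller
codebook. Since $ne_{12}=\EE\log\bigl(P(Z^n\vert A^n)/P(Z^n)\bigr)$, we obtain
\[
  I(Z^n\wedge M\vert\C)\leq\EE\log\biggl(\frac{m'}{L}
  +\sum_B\frac{m_B'}{L}\,\frac{P(Z^n\vert U^nV_B^n)}{P(Z^n)}\biggr).
\]
If $e_B=0$, the ratio belonging to $B$ equals 1. As $m'+\sum_Bm_B'=L$, these
terms and the first one add up to at most 1. For every other $B$, the ratio is a
product of $n$ i.i.d.\ factors whose logarithms have mean $e_B<S_0+S_B$, and
$m_B'/L\leq8\cdot2^{-n(S_0+S_B)}$. By Lemma \ref{lem:moment},
$I(Z^n\wedge M\vert\C)\to0$.

\emph{Choice of the code.} For every $n$, fix a realization of $\C$ for which
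$H(\Lambda\vert T^n)+I(Z^n\wedge M)$ does not exceed its average. This sum tends
to zero. Bob decides for a most probable index given $T^n$. If $\pi$ denotes its
posterior probability, his error is at most
$\EE[1-\pi]\leq\EE[-\log\pi]\leq H(\Lambda\vert T^n)$.\qed
\end{proof}

\subsection{Concluding Steps}\label{subsect:concl}

Since $V_1$ and $V_2$ are independent given $U$, we have
$I(O\wedge V_1\vert U)\leq I(O\wedge V_1\vert V_2U)$ for $O=T,Z$. With the chain
rule, this shows for every $p\in\Pi$ that
\begin{equation}\label{eq:submod}
  b_B\leq b_{12}\leq b_1+b_2,\qquad
  e_\varnothing\leq e_B\leq e_{12},\qquad
  e_B+e_{B^c}\leq e_\varnothing+e_{12}.
\end{equation}
Now let $R\in\R(p,H_C)$, where we may assume $R\neq0$. Then
$e_\varnothing\leq H_C$, so $e_{12}-e_{B^c}$ is at least $e_B-H_C$ and at least 0.
This is the first of the inequalities
\begin{equation}\label{eq:f}
  f_B+e_{B^c}\leq e_{12},\qquad f_B+f_{B^c}\leq f_{12}.
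\end{equation}
The second follows from it by subtracting $H_C$ if $f_{B^c}>0$, and from
$e_B\leq e_{12}$ otherwise.

\subsubsection{Rates with a margin:}
Suppose first that \eqref{eq:reg1} and \eqref{eq:reg2} hold with $\prec$ in place
of $\leq$. Then they remain true when their right-hand sides are multiplied by
some $\theta\in(0,1)$. The two intervals
\[
  [\,f_\nu,\ \theta b_\nu-R_\nu\,]\qquad(\nu=1,2)
\]
are nonempty. Their left endpoints add up to at most $f_{12}$ by \eqref{eq:f}.
Their right endpoints add up to at least $\theta b_{12}-R_{12}\geq f_{12}$ by
\eqref{eq:submod}. So they contain points $S_1,S_2$ with $S_1+S_2=f_{12}$. Put
$S_0=\min\{H_C,e_{12}\}=e_{12}-f_{12}$. Then for all $B$
\[
  R_B+S_B\leq\theta b_B,\qquad R_0+S_0+R_{12}+S_{12}\leq\theta b,
\]
and $e_B\leq S_0+f_B\leq S_0+S_B$. After multiplication by $\theta^{-1/2}$, the
six rates satisfy \eqref{eq:bob} and \eqref{eq:eve}. Thus
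$\theta^{-1/2}(R,S_0)\in\A$. As $\A$ is convex and contains the origin,
$(R,S_0)\in\A$, and so $(R,H_C)\in\A$.

\subsubsection{Removing the margin:}
Among all $p$ with $R\in\R(p,H_C)$, take one for which as many as possible of
$V_1,V_2$ are equal to $U$. We claim that
\begin{equation}\label{eq:claim}
  f_B\prec b_B\qquad\text{for all }B.
\end{equation}
Otherwise $f_B=b_B>0$ for some $B$, which is then nonempty, and $R_B=0$. Replace
$V_\nu$ by $U$ for all $\nu\in B$ and keep the other random variables. The new
distribution $p'$ belongs to $\Pi$. Because $b_B>0$, at least one of the replaced
variables was different from $U$.

Consider the inequalities defining $\R(p',H_C)$. For subsets of $B$, inequality
\eqref{eq:reg1} reduces to $e_\varnothing\leq H_C$. Every other subset of
$\{1,2\}$ contains $B^c$. For such a subset, \eqref{eq:reg1} becomes the first of
the following inequalities, while \eqref{eq:reg2} becomes the second:
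\begin{align*}
  R_{12}+f_{B^c}&\leq I(T\wedge V_{B^c}\vert U)=b_{12}-b_B,\\
  R_0+R_{12}+e_{B^c}&\leq I(T\wedge V_{B^c}U)=b-b_B.
\end{align*}
Since $b_B=f_B$, both follow from \eqref{eq:f} and $R\in\R(p,H_C)$. Hence
$R\in\R(p',H_C)$, contrary to the choice of $p$. This proves \eqref{eq:claim}.

Finally let $\lambda\in(0,1)$. The triple $\lambda R$ satisfies \eqref{eq:reg1}
with $\prec$: the inequality is strict if $R_B>0$, and it is \eqref{eq:claim} if
$R_B=0$. It satisfies \eqref{eq:reg2} strictly because $R\neq0$. So $\lambda R$
has a margin, and $(\lambda R,H_C)\in\A$. Letting $\lambda\to1$ gives
$(R,H_C)\in\A$, and Theorem \ref{thm:comm} is proved.\qed

\section{Proof of Theorem \ref{thm:conf}}\label{sect:proofconf}

\subsection{Reduction to a Common Message Rate Set}

In each of Cases 1--3 we have $e_\varnothing\leq C_1+C_2$, $x_\nu\geq0$ and
$x_\nu+y\geq e_\nu$. (In Case 2, $x_\nu+y$ is a convex combination of $e_\nu$ and
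$e_{12}$.) Hence $x_\nu+[y-C_{\bar\nu}]_+\geq[e_\nu-C_{\bar\nu}]_+$, and
\eqref{eq:WBconf} implies \eqref{eq:conf1}. This proves the second statement of
the theorem. The achievable pairs form a closed convex set by the argument of
Subsection \ref{subsect:reduction}, so it remains to achieve a given
$(R_1,R_2)\in\R(p,C_1,C_2)$.

We will twice use the identity $[x]_++[y]_+=\max\{[x]_+,[y]_+,x+y\}$. By
\eqref{eq:conf1}, the two intervals
\[
  \bigl[\,[e_\nu-C_{\bar\nu}]_+,\ b_\nu+C_\nu-R_\nu\,\bigr]\qquad(\nu=1,2)
\]
are nonempty. Their left endpoints add up to at most $e_{12}$, by
\eqref{eq:submod} and $e_\varnothing\leq C_1+C_2$. Their right endpoints add up to
at least $e_{12}$, by \eqref{eq:submod} and \eqref{eq:conf2}. So they contain
points $\sigma_1,\sigma_2$ with $\sigma_1+\sigma_2=e_{12}$.

Think of $\sigma_\nu$ as the rate of the randomness of Alice$_\nu$. She shares as
much of it as her link allows, and then as much of her message as still fits.
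Accordingly we set
\[
  h_\nu=\min\{\sigma_\nu,C_\nu\},\qquad g_\nu=\min\{R_\nu,C_\nu-h_\nu\},\qquad
  S_\nu=\sigma_\nu-h_\nu,
\]
and
\[
  h=h_1+h_2,\qquad\tilde R=(g_1+g_2,\ R_1-g_1,\ R_2-g_2).
\]
We show that $\tilde R\in\R(p,h)$. First,
\begin{align*}
  h&=\min\{e_{12},\,\sigma_1+C_2,\,\sigma_2+C_1,\,C_1+C_2\}\geq e_\varnothing,\\
  h+S_\nu&=\min\{e_{12},\,\sigma_\nu+C_{\bar\nu}\}\geq e_\nu,\\
  h+S_{12}&=e_{12},
\end{align*}
so that $[e_B-h]_+\leq S_B$ for all $B$. Second,
\begin{align*}
  \tilde R_\nu+S_\nu&=[R_\nu+\sigma_\nu-C_\nu]_+\leq b_\nu\qquad(\nu=1,2),\\
  \tilde R_{12}+S_{12}&\leq\max\{b_1,\,b_2,\,R_{12}+e_{12}-C_1-C_2\}\leq b_{12}.
\end{align*}
Together these give \eqref{eq:reg1}. The components of $\tilde R$ add up to
$R_1+R_2$, so \eqref{eq:reg2} follows from \eqref{eq:conf2}.

\subsection{Coding}

By Section \ref{sect:proofcomm}, $\lambda(\tilde R,h)\in\A$ for every
$\lambda\in(0,1)$. Take a corresponding dyadic code, with parameters $\eta,\eps$
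as in Definition \ref{def:ach}. For large $n$, its common randomness has at most
$\lambda nh\leq\lfloor nh_1\rfloor+\lfloor nh_2\rfloor$ bits. If its common
message has more than $\lfloor ng_1\rfloor+\lfloor ng_2\rfloor$ bits, we freeze
the surplus bits. By the chain rule, conditioning on them does not increase the
average leakage. So they have a value for which error and leakage add up to at
most $2\eps$.

Now divide the shared bits between the senders. Alice$_\nu$ supplies at most
$\lfloor nh_\nu\rfloor$ bits of the common randomness, which she draws at random,
and at most $\lfloor ng_\nu\rfloor$ bits of the common message. Her message
consists of the latter bits and her private message in the given code. She
announces the bits she supplies in the conference, which is possible since
$h_\nu+g_\nu\leq C_\nu$. Both senders then run the given code, with unchanged
error and leakage.

As $n\to\infty$, $\eta\to0$ and $\lambda\to1$, the rate of the common message
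tends to $g_1+g_2$, so the rate of the part supplied by Alice$_\nu$ tends to
$g_\nu$. She therefore achieves the rate $g_\nu+\tilde R_\nu=R_\nu$. This proves
Theorem \ref{thm:conf}.\qed

\section{Discussion}\label{sect:disc}

\subsection{A Common Message without Common Randomness}

For $H_C=0$, the region of \cite{WB} lies in the plane $R_0=0$. Theorem
\ref{thm:comm} shows that this restriction is not inherent in the problem. Take
the channel of \cite[Section 6.1]{WB}. Its inputs are binary, and its outputs are
$T=X+Y+D\pmod 3$ and $Z=2X-2Y+D'$, where $D,D'$ are independent fair bits. Let
$U=V_1=V_2=X=Y$ be a fair bit. Then $Z=D'$, so all $e_B$ vanish, while Bob sees
$U$ through an erasure channel with $b=1/2$. Thus $(1/2,0,0)$ is achievable with
$H_C=0$.

For $H_C>0$ we do not claim that the region of Theorem \ref{thm:comm} is strictly
larger than that of \cite{WB} once the union over $p$ is taken. Like \cite{WB},
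we prove no converse.

\subsection{Time-Sharing and the Four Cases}

The estimates of \cite{WB} average over the layers of the codebook one after the
other. Each order of averaging reaches a corner of the set of randomization rates
described by \eqref{eq:eve}. This is the source of the different cases, and of
the time-sharing inside the random code which is needed there to reach points
between two corners. Lemma \ref{lem:equiv}, like the resolvability bounds cited
in the introduction, averages over all layers at once. A single codebook then
serves every point of that set, and time is shared only between finished codes.

\end{document}
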